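\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\integers}{\mathbb{Z}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\alg}{\mathbf{Alg}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\RA}{\mathbf{R}^{A}\mathbf{Top}_{*}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Detectable Spaces and Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bittner: a finite CW-complex $A$ whose mapping spaces are detected by an algebraic theory has the integral homology of a wedge of spheres of one dimension. The free algebra on a simplicial $j$-sphere is trivial below dimension $j$, so $A$ has no stable self-maps of negative degree. Spanier--Whitehead duality then gives the theorem.
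\end{abstract}

\maketitle

\section{Introduction}
\label{INTRO SEC}

Iterated loop spaces can be recognized by the operations they carry. This is the common content of the delooping machines of Stasheff \cite{Stasheff}, Boardman--Vogt \cite{BV}, May \cite{May} and Segal \cite{Segal}. Badzioch, Chung and Voronov \cite{BCV} expressed it as a Quillen equivalence, under which the spaces $\map_*(S^n,X)$ correspond to the algebras over a Lawvere theory. A pointed complex $A$ is called \emph{detectable} if the spaces $\map_*(A,X)$ have a description of the same kind (Definition \ref{detectable}). The purpose of this note is to give a simple proof of the following restriction on such complexes, due to Bittner.

\begin{theorem}[{\cite[1.1]{Bittner}}]\label{MainThm}
If a finite pointed CW-complex $A$ is detectable, then there are integers $m,n\geq 0$ such that
$$H_*(A;\integers)\cong H_*(\textstyle\bigvee_m S^n;\integers).$$
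\end{theorem}

As in \cite{Bittner}, this determines the homotopy type in the simply connected case.

\begin{corollary}\label{MainCor}
A simply connected, detectable, finite pointed CW-complex is homotopy equivalent to $\bigvee_m S^n$ for some $m\geq 0$ and $n\geq 2$.
\end{corollary}

Finiteness cannot be dropped, since Sartwell \cite{Sartwell} constructed a detecting theory for the localization of $S^n$, $n\geq 2$, at a set of primes.

Earlier work approaches the theorem through localization functors. Badzioch and Dorabia{\l}a \cite{BD} obtained its rational version by asking when localizations preserve the class of spaces $\map_*(A,X)$. Bittner combines their result with the rigidification of homotopy algebras \cite{Badzioch}, Dror Farjoun's theorems on cellularization and generalized Eilenberg--MacLane spaces \cite{Farjoun}, the description of the localizations of $K(\integers,n)$, and a rule for commuting localizations with $\map_*(A,-)$. That route also gives results under hypotheses weaker than detectability, which we do not recover.

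Our proof uses none of these tools. We show directly that every map $\Sigma^iA\to\Sigma^jA$ with $i<j$ is null-homotopic. The spectrum $DA\wedge A$ of stable self-maps of $A$ is therefore connective, and the K\"unneth formula puts the reduced homology of $A$ over any field in a single degree. There are no cases to distinguish. In particular the argument covers disconnected and rationally acyclic complexes, whereas the homology calculation in \cite[3.9, 4.3]{Bittner} starts from a connected complex with a positive-degree class of infinite order.

Two of the ingredients come from earlier work. Lemma \ref{approx} is proved in \cite[\S 4]{BCV} for the canonical theory of a sphere, where it is called the approximation theorem, and we use the same argument. Lemma \ref{free} is the elementary reason that spectra arising from $\Gamma$-spaces are connective \cite{Segal}; in the setting of theories, Schwede \cite{Schwede} models the stable endomorphisms of the free algebra on one generator by such a connective spectrum. What we add is the observation that these two facts, together with duality, prove Theorem \ref{MainThm}.

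\medskip

{\bf Organization of the paper.}
Section \ref{ALG SEC} fixes the definitions. Section \ref{FREE SEC} uses free algebras to show that maps from a suspension of $A$ to a higher suspension are trivial, and Section \ref{DUAL SEC} turns this into a statement about homology with field coefficients. We pass to integral coefficients in Section \ref{MAIN SEC}.

\section{Algebraic Theories}
\label{ALG SEC}

Throughout, $A$ is a finite pointed CW-complex. We write $[X,Y]$ for the set of pointed homotopy classes, $\sSet_*$ for the category of pointed simplicial sets, and $\map^{\Delta}_*(X,Y)$ for $\sing\,\map_*(X,Y)$. The definitions below are those of \cite[\S 2]{Bittner}.

\begin{definition}
An \emph{algebraic theory} is a simplicial category $\TT$ whose objects $T_0,T_1,T_2,\dots$ are the finite powers $T_n=T_1^{\,n}$ of one object, and in which $T_0$ is initial as well as terminal. The category $\alg^{\TT}$ of \emph{$\TT$-algebras} consists of the simplicial functors $\Phi\colon\TT\to\sSet_*$ that preserve products.
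\end{definition}

Concretely, an algebra is a pointed simplicial set $U\Phi=\Phi(T_1)$ on which each $q$-simplex $\theta$ of $\Hom_{\TT}(T_n,T_1)$ acts as an operation
$$\theta\colon (U\Phi)_q^{\,n}\to (U\Phi)_q,$$
compatibly with projections, composition, faces and degeneracies. Since $\Phi$ takes values in pointed simplicial sets, every operation satisfies
\begin{equation}\label{base}
\theta(*,\dots,*)=*.
\end{equation}

The functor $U\colon\alg^{\TT}\to\sSet_*$ has a left adjoint $F$, the free algebra functor. In the standard model structure on $\alg^{\TT}$, the weak equivalences and fibrations are the maps that $U$ sends to weak equivalences and fibrations \cite[\S\S 2--3]{Schwede}. Thus $(F,U)$ is a Quillen pair.

We write $\RA$ for the right Bousfield localization of pointed spaces at $A$ \cite[5.1.1]{Hirschhorn}. Its weak equivalences are the maps that $\map^{\Delta}_*(A,-)$ sends to weak equivalences. Its fibrations are the Serre fibrations, so all of its objects are fibrant.

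\begin{definition}\label{detectable}
A theory $\TT$ \emph{detects} $A$ if there is a Quillen equivalence
$$\tilde B\colon \alg^{\TT}\rightleftarrows \RA : \tilde\Omega$$
such that the functors $U\tilde\Omega$ and $\map^{\Delta}_*(A,-)$ are naturally weakly equivalent.\footnote{That is, they are joined by a zigzag of natural weak equivalences. We may assume that these preserve base points: replace each functor $G$ in the zigzag by $X\mapsto G(X)/G(*)$, noting that $G(*)$ is a weakly contractible retract of $G(X)$.} The complex $A$ is \emph{detectable} if some theory detects it.
\end{definition}

\section{Connectivity of Free Algebras}
\label{FREE SEC}

Detectability enters the proof of Theorem \ref{MainThm} only through the following consequence.

\begin{proposition}\label{vanishing}
If $A$ is detectable, then $[\Sigma^iA,\Sigma^jA]=*$ for all $0\leq i<j$.
\end{proposition}

We prove it by looking at the free algebra on a sphere in two ways.

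\begin{lemma}\label{free}
Let $\TT$ be an algebraic theory and $K$ a pointed simplicial set. If $K_q=*$, then $(UFK)_q=*$.
\end{lemma}

\begin{proof}
Let $\eta\colon K\to UFK$ be the unit. The simplices of the form $\theta(\eta x_1,\dots,\eta x_n)$, where $\theta$ and the simplices $x_1,\dots,x_n$ of $K$ have a common dimension, are closed under faces, degeneracies and operations. They therefore form a subalgebra of $FK$ containing $\eta(K)$. By the universal property of $FK$, its identity map factors through this subalgebra, so every simplex of $UFK$ has this form. Now apply \eqref{base}.
\end{proof}

\begin{lemma}\label{approx}
If $\TT$ detects $A$, then $UFK\simeq\map^{\Delta}_*(A,A\wedge|K|)$ for every pointed simplicial set $K$.
\end{lemma}

\begin{proof}
There are two Quillen pairs $\sSet_*\rightleftarrows\RA$, namely
$$\bigl(\tilde BF,\ U\tilde\Omega\bigr)\qquad\text{and}\qquad\bigl(A\wedge|-|,\ \map^{\Delta}_*(A,-)\bigr).$$
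The first is a composite of Quillen pairs. The right adjoint of the second preserves fibrations because $A$ is a CW-complex, and preserves weak equivalences by the definition of $\RA$.

A Quillen pair induces an adjunction of homotopy categories \cite[1.3.10]{Hovey}. Here no replacements are needed, as all objects of $\sSet_*$ are cofibrant and all objects of $\RA$ are fibrant. On homotopy categories the two right adjoints are isomorphic by hypothesis, hence so are the two left adjoints. Thus $\tilde BFK\cong A\wedge|K|$ in the homotopy category of $\RA$.

The algebra $FK$ is cofibrant, $\tilde BFK$ is fibrant, and $(\tilde B,\tilde\Omega)$ is a Quillen equivalence. So the map $FK\to\tilde\Omega\tilde BFK$ adjoint to the identity is a weak equivalence, and
\[
UFK\simeq U\tilde\Omega\tilde BFK\simeq\map^{\Delta}_*(A,\tilde BFK)\simeq\map^{\Delta}_*(A,A\wedge|K|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
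Let $\TT$ detect $A$ and take $K=\Delta^j/\partial\Delta^j$, so that $K_q=*$ for $q<j$. By Lemma \ref{free}, the base point is the only cell of $|UFK|$ of dimension less than $j$. Hence $|UFK|$ is $(j-1)$-connected, and Lemma \ref{approx} gives
\[
[\Sigma^iA,\Sigma^jA]\cong\pi_i\map_*(A,A\wedge|K|)\cong\pi_i|UFK|=*.\qedhere
\]
\end{proof}

\begin{example}
Let $p$ be a prime and $n\geq 1$. The Moore space $A=S^n\cup_pe^{n+1}$ is not detectable, since the map $A\to S^{n+1}\to\Sigma A$ that sends the top cell of $A$ onto the bottom cell of $\Sigma A$ is nonzero on $H_{n+1}(-;\mathbb{F}_p)$.
\end{example}

\section{Stable Self-Maps}
\label{DUAL SEC}

Duality shows that, after suspending, an essential map as in this example exists whenever the reduced homology of $A$ over a field occupies two degrees.

\begin{proposition}\label{onedegree}
Suppose that $[\Sigma^iA,\Sigma^jA]=*$ for all $0\leq i<j$. Then for each field $k$ there is at most one $q$ with $\tilde H_q(A;k)\neq 0$.
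\end{proposition}

We use Spanier--Whitehead duality in its usual form.

\begin{theorem}[{\cite[Part III, \S 5]{Adams}}]\label{duality}
For a finite pointed CW-complex $A$ there is a finite spectrum $DA$ such that
$$\pi_{-r}(DA\wedge E)\cong[\Sigma^{\infty}A,\Sigma^rE]$$
for every spectrum $E$ and every integer $r$.
\end{theorem}

When $E$ is the Eilenberg--MacLane spectrum of $k$, this reads $H_{-r}(DA;k)\cong\tilde H^r(A;k)$.

\begin{proof}[Proof of Proposition \ref{onedegree}]
Take $E=\Sigma^{\infty}A$ in Theorem \ref{duality}. Since $A$ is finite, for every $r>0$ we get
$$\pi_{-r}(DA\wedge A)\cong\colim_i\,[\Sigma^iA,\Sigma^{i+r}A]=0.$$
By the Hurewicz and universal coefficient theorems, a spectrum with no homotopy in negative degrees has no homology in negative degrees, with any coefficients. The K\"unneth formula therefore gives, for every $r>0$,
$$0=H_{-r}(DA\wedge A;k)\cong\bigoplus_q\tilde H^{q+r}(A;k)\otimes_k\tilde H_q(A;k).$$
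The vector space $\tilde H^{q+r}(A;k)$ is dual to $\tilde H_{q+r}(A;k)$, so $\tilde H_q(A;k)$ and $\tilde H_{q+r}(A;k)$ cannot both be nonzero.
\end{proof}

\section{Proof of the Main Theorem}
\label{MAIN SEC}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Propositions \ref{vanishing} and \ref{onedegree}, the reduced homology of $A$ over any field is nonzero in at most one degree. The groups $\tilde H_q(A;\integers)$ are finitely generated. If one of them had an element of prime order $p$, the universal coefficient theorem would make both $\tilde H_q(A;\mathbb{F}_p)$ and $\tilde H_{q+1}(A;\mathbb{F}_p)$ nonzero. So these groups are all free, and rational coefficients show that at most one of them is nonzero. Thus for some $m,n\geq 0$ the reduced integral homology of $A$ is $\integers^m$ in degree $n$ and zero elsewhere. It follows that $H_*(A;\integers)\cong H_*(\bigvee_mS^n;\integers)$.
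\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Since $A$ is simply connected, we may take $n\geq 2$ in Theorem \ref{MainThm}. The Hurewicz theorem gives $\pi_n(A)\cong H_n(A;\integers)\cong\integers^m$. A basis of this group defines a homology isomorphism $\bigvee_mS^n\to A$ of simply connected CW-complexes, which is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
J.~F. Adams, \emph{Stable homotopy and generalised homology}, Chicago Lectures in Mathematics, University of Chicago Press, 1974.

\bibitem{Badzioch}
B.~Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. (2) \textbf{155} (2002), 895--913.

\bibitem{BCV}
B.~Badzioch, K.~Chung and A.~A. Voronov, \emph{The canonical delooping machine}, J. Pure Appl. Algebra \textbf{208} (2007), 531--540. Section numbers refer to the preprint \emph{Yet another delooping machine}, arXiv:math/0403098.

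\bibitem{BD}
B.~Badzioch and W.~Dorabia{\l}a, \emph{A note on localizations of mapping spaces}, Israel J. Math. \textbf{177} (2010), 441--444; arXiv:0808.0373.

\bibitem{Bittner}
A.~Bittner, \emph{Detecting mapping spaces}, preprint, 2019, arXiv:1903.05668.

\bibitem{BV}
J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Mathematics 347, Springer, 1973.

\bibitem{Farjoun}
E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Mathematics 1622, Springer, 1996.

\bibitem{Hirschhorn}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Mathematical Surveys and Monographs 99, American Mathematical Society, 2003.

\bibitem{Hovey}
M.~Hovey, \emph{Model categories}, Mathematical Surveys and Monographs 63, American Mathematical Society, 1999.

\bibitem{May}
J.~P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Mathematics 271, Springer, 1972.

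\bibitem{Sartwell}
M.~Sartwell, \emph{A $P$-local delooping machine}, preprint, 2015, arXiv:1510.08404.

\bibitem{Schwede}
S.~Schwede, \emph{Stable homotopy of algebraic theories}, Topology \textbf{40} (2001), 1--41.

\bibitem{Segal}
G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{Stasheff}
J.~D. Stasheff, \emph{Homotopy associativity of $H$-spaces. I, II}, Trans. Amer. Math. Soc. \textbf{108} (1963), 275--292 and 293--312.

\end{thebibliography}

\end{document}
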